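# Globally optimal feedback for measurement-based quantum thermal machines: a sharp coupling threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an engine in which $N$ Ising-coupled qubits are thermalized, weakly measured, and rotated individually to extract work. The optimal rotation angles were known to satisfy stationarity equations, and the best solution had to be located by a search exponential in $N$. We identify the global optimum for three classes of working media, at every size, finite temperature and intermediate measurement strength. Let $q$ be the largest ratio of a qubit's total coupling to its on-site field.

1. For unfrustrated couplings and $q\le1$, the feedback energy has exactly one local minimum.
2. The same holds for arbitrary couplings when $q<\sqrt3/2$.
3. When every coupling agrees with the on-site fields, the global optimum is unique for all $q$.

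In each class, given the thermal correlators, an iteration from one explicit seed converges at a rate independent of $N$. The value $q=1$ is sharp. Under any larger bound on $q$, finding feedback within a fixed energy per qubit of the optimum is NP-hard, even for unfrustrated couplings.

## I. Introduction

A quantum measurement changes the energy of the system on which it acts, and can therefore fuel an engine [1,2]. For one qubit, the best feedback after a weak measurement turns the Bloch vector toward the ground state [3]. Bhandari *et al.* studied two coupled qubits, with feedback that returns each Bloch vector to the $z$ axis [4]. Many-body measurement engines have since been analyzed for projective measurements on ground states [5]. Information-theoretic bounds are also available under locality constraints, with the local optimum evaluated for noninteracting qubits [6].

Choosing local feedback for interacting qubits is an instance of work extraction by local unitaries [7,8]. For product unitaries, Castellano *et al.* obtained exact values for special two-qubit cases and semidefinite upper bounds in general [8]. The same mathematical problem, a quadratic function on a product of spheres, arises in statistics. There, global optimality is understood for nonnegative coefficients [9,10], a condition that fails when couplings compete with on-site fields.

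The closest work is that of Onah, Uzoh and Abah [11]. They proved that the optimal angles of an $N$-qubit Ising engine obey self-consistent tangent equations. These equations also hold at maxima, saddles and nonglobal minima. Their algorithms therefore start from a grid of $M^N$ points, and were tested for $N\le2$.

Here we determine which solution of the tangent equations is the global optimum, and when it can be found efficiently. The main ingredient is a concavity property of the extracted work that holds despite competition between fields and couplings, up to $q=1$. We then prove hardness immediately above that value. This hardness does not follow from that of spin-glass ground states [12], since the ground states of our hard instances are given by a minimum cut [13].

Section II describes the cycle, and Sec. III expresses the feedback energy as a classical average. Section IV states the two theorems. Examples follow in Sec. V, the algorithm in Sec. VI, and conclusions in Sec. VII. The proofs are in the appendices.

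## II. Measurement-based quantum engine

We use the model of Ref. [11], with Hamiltonian
$$
H_S=\tfrac12\mathbf I+\sum_j\frac{\epsilon_j}{2}\sigma_z^j+\sum_{j<k}\Delta_{jk}\sigma_z^j\sigma_z^k .
$$

*Initialization* – The medium starts in $\rho_{th}\propto e^{-\beta H_S}$, with $0<\beta<\infty$.

*Measurement* – Each qubit undergoes a weak $\sigma_x$ measurement with outcome $r_j=\pm1$ and Kraus operator
$$
M_{j,r}=\sqrt{\tfrac12(\mathbf I+r\lambda_j\sigma_x^j)} .
$$
In the notation of Ref. [11], $\lambda_j=|2\kappa_j-1|$, after relabeling outcomes if necessary. We set $\mu_j=(1-\lambda_j^2)^{1/2}$. The conditional state is $\rho_M$, with energy $E_m$.

*Feedback control* – The rotations $U_j=\exp(-i\theta_j\sigma_y^j/2)$ produce a state $\rho_F$ with energy $E_F$.

*Thermalization* – Contact with the reservoir restores $\rho_{th}$.

*Performance* – The extracted work is $W_{ext}=E_m-E_F$. Feedback preserves entropy, so the reset cost $W_{er}=\beta^{-1}D(\rho_F\|\rho_{th})$ of Ref. [11] equals $E_F$ plus a constant. Minimizing $E_F$ therefore maximizes both $W_{ext}$ and $W_{ext}-W_{er}$.

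## III. Constructing the feedback energy

Put $h_j=-\epsilon_j/2$, $J_{jk}=J_{kj}=-\Delta_{jk}$ and $J_{jj}=0$. Define
$$
K(s)=\sum_jh_js_j+\sum_{j<k}J_{jk}s_js_k,\qquad g_j(s)=h_j+\sum_kJ_{jk}s_k .
$$
Brackets denote averages over $s\in\{\pm1\}^N$ with weight proportional to $e^{\beta K(s)}$. The thermal correlators are $m_j=\langle s_j\rangle$ and $\Gamma_{jk}=\langle s_js_k\rangle-m_jm_k$.

From $M_{j,r}\sigma_z^jM_{j,r}=\mu_j\sigma_z^j/2$, all outcome strings are equally likely, and
$$
\rho_M=\Big\langle\bigotimes_j\tfrac12(\mathbf I+r_j\lambda_j\sigma_x+s_j\mu_j\sigma_z)\Big\rangle .
$$
Write $\theta_j=-r_j\phi_j$ and use $U_j^\dagger\sigma_zU_j=\sigma_z\cos\theta_j-\sigma_x\sin\theta_j$. This gives
$$
E_F=\tfrac12-G(\phi),\qquad G(\phi)=\langle K(z)\rangle,\qquad z_j=\mathbf n_j\cdot\mathbf x_j,\tag{1}
$$
where $\mathbf n_j=(\lambda_j,\mu_js_j)$ and $\mathbf x_j=(\sin\phi_j,\cos\phi_j)$.

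Equation (1) contains no outcomes. One optimization thus serves all $2^N$ branches, and each qubit needs only its own outcome.

A general single-qubit unitary replaces $\mathbf x_j$ by a point of the unit disk. Since $G$ is affine in each $\mathbf x_j$, its maximum is attained with every $\mathbf x_j$ on the circle. Rotations about $y$ are therefore optimal among all product unitaries.

Reversing the signs of $s_j$, $\phi_j$, $h_j$ and all $J_{jk}$ at one site $j$ leaves $G$ unchanged. Except in Appendix E, we use such reversals to make every $h_j>0$. Then
$$
h_j=\tfrac12|\epsilon_j|,\qquad J_{jk}=-\operatorname{sgn}(\epsilon_j\epsilon_k)\Delta_{jk},\qquad \theta_j=r_j\operatorname{sgn}(\epsilon_j)\,\phi_j .\tag{2}
$$

## IV. Optimization problem: Globally optimal feedback

Let $v_j=\mu_j\cos\phi_j$, $f_j=\langle z_j\rangle=\lambda_j\sin\phi_j+m_jv_j$ and $\bar g_j=g_j(f)$. The part of $G$ that depends on $\phi_j$ is $\mathbf F_j\cdot\mathbf x_j$, where
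$$
\mathbf F_j=\langle g_j(z)\,\mathbf n_j\rangle=\Big(\lambda_j\bar g_j,\ \mu_j\Big[m_j\bar g_j+\sum_kJ_{jk}\Gamma_{jk}v_k\Big]\Big).\tag{3}
$$
The tangent equations of Ref. [11] state that $\mathbf F_j$ and $\mathbf x_j$ are collinear for every $j$. Define a map $\Phi$ by
$$
\mathbf F_j(\phi)=|\mathbf F_j|\,\big(\sin\Phi_j(\phi),\cos\Phi_j(\phi)\big).
$$
Wherever all $\mathbf F_j\ne0$, a local minimum of $E_F$ must be a fixed point of $\Phi$.

The *coupling ratio* is
$$
q=\max_j\frac{\sum_k|J_{jk}|}{|h_j|}=\max_j\frac{2\sum_{k\ne j}|\Delta_{jk}|}{|\epsilon_j|}.
$$
The condition $q\le1$ says that flipping a qubit against its field never lowers the energy.

We call the couplings *unfrustrated* if site reversals can make all $J_{jk}\ge0$, whatever this does to the fields. Equivalently, every cycle contains an even number of bonds with $\Delta_{jk}>0$. This includes ferromagnets, bipartite antiferromagnets and all trees, in arbitrary fields.

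**Theorem 1 (Global optimality of the feedback angles).** *Let $\epsilon_j\ne0$ and $0<\lambda_j<1$ for all $j$. Assume one of the following:*

- *(a) the couplings are unfrustrated and $q\le1$;*
- *(b) the couplings are arbitrary and $q<\sqrt3/2$;*
- *(c) $\epsilon_j\epsilon_k\Delta_{jk}\le0$ for all pairs, and $q$ is arbitrary.*

*Then the tangent equations have exactly one solution $\phi^*$ in $(0,\pi/2)^N$. It is the unique global minimizer of $E_F$, and no product of single-qubit unitaries extracts more work. In cases (a) and (b), $E_F$ has no other local minimum.*

*Let $G^*=G(\phi^*)$. After $t\ge1$ sweeps, the output $\bar\phi$ of Algorithm 1 satisfies*
$$
\begin{aligned}
\text{(a)}\quad& E_F(\bar\phi)-E_F(\phi^*)\le \frac{\pi^2}{2t}\,G^*,\\
\text{(b)}\quad& \max_j|\bar\phi_j-\phi_j^*|\le\Big(\frac1{\sqrt{1-q^2}}-1\Big)^{t}\arcsin q,\\
\text{(c)}\quad& E_F(\bar\phi)-E_F(\phi^*)\le \frac{\ln2}{2t}\,G^*.
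\end{aligned}
$$

The proof is in Appendices A–D. Since $G$ is continuous in $\lambda_j$, uniformly in the angles, the optimal work for idle or projective detectors follows as a limit.

**Theorem 2 (Sharpness of the threshold).** *Fix $0<\beta<\infty$, $0<\lambda<1$ and $q_0>1$. There is a $\delta>0$ such that finding angles with*
$$
E_F\le\min E_F+\delta N
$$
*is NP-hard for engines with unfrustrated couplings, $q\le q_0$ and all $\lambda_j=\lambda$. This holds with at most eight neighbors per qubit, and with all $\epsilon_j$ and $\Delta_{jk}$ drawn from a fixed finite set.*

The proof is in Appendix E. The thermal states used there can be sampled efficiently, so the difficulty does not come from estimating correlators.

Both excluded values of $\lambda$ are easy. At $\lambda=0$ the state stays thermal and yields no work. At $\lambda=1$, Eq. (1) is the ground-state problem, which is a minimum cut for unfrustrated couplings [13]. The hardness is therefore specific to measurements of intermediate strength.

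## V. Examples

### A. Single-qubit and two-body engines

For one qubit, Eq. (3) gives $\tan\phi^*=\lambda/(\mu m)$, the known rule of realigning the Bloch vector [3]. In case (a), it gives
$$
\frac{\lambda_j}{\mu_j}\cot\phi_j^*=m_j+\frac1{\bar g_j}\sum_k|J_{jk}\Gamma_{jk}|\,v_k ,\tag{4}
$$
because $J_{jk}\Gamma_{jk}\ge0$ (Appendix B). A qubit that is correlated with a neighbor must therefore be rotated strictly less than realignment would require.

Two qubits are always unfrustrated. For the pair with $\epsilon_1=\epsilon_2=0.5$ considered in Ref. [11], $q=4|\Delta_{12}|$. Cases (a) and (c) then cover every $\Delta_{12}\le0.25$, up to the ground-state level crossing.

### B. Homogeneous arrays

Suppose Theorem 1 applies, the detectors are identical, and symmetries of $H_S$ make all sites equivalent. Uniqueness forces all optimal angles $\phi_j$ to be equal. Hence
$$
\frac{G^*}{N}=\max_{0\le\phi\le\pi/2}\Big[hf+\tfrac12f^2\sum_kJ_{jk}+\tfrac12v^2\sum_kJ_{jk}\Gamma_{jk}\Big],
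$$
and $W_{ext}=G^*-G(0)$. This includes antiferromagnets on periodic bipartite lattices with coordination number $d$ and $2d\Delta\le|\epsilon|$. It also includes fully connected ferromagnets at any coupling.

### C. A frustrated engine with more than one optimum

The constant in case (b) cannot be raised to $1$. Take $J,D>0$ and, up to a constant,
$$
K=-J(1-s_1)(1-s_2)-D\sum_{l=3}^N(1-s_l)(2-s_1-s_2).
$$
This medium has $q=1$. Let $\lambda_1=\lambda_2=\lambda\in(0,1)$, and let $\lambda_l=1$ for $l\ge3$. The choice $z_l=1$ is always optimal, so it remains to minimize $X=\langle(1-z_1)(1-z_2)\rangle$.

As $\beta D\to\infty$ and $\beta J\to0$, each pair $(s_1,s_2)\ne(+,+)$ has probability $p=1/(2^{N-2}+3)$. Write $z^\pm$ for the value of $z$ at $s=\pm1$. Equal angles $\phi_1=\phi_2$ give
$$
X\ge(1-3p)(1-z^+)^2+p(1-z^-)^2\ge(4\mu^4-o(1))\,p\qquad(p\to0),
$$
since $z^+\to1$ forces $1-z^-\to2\mu^2$. The choice $\phi_1=\arcsin\lambda$, $\phi_2=\pi/2$ gives the smaller value $4\mu^4p/(1+\lambda)$.

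For large $N$, every optimum thus breaks the exchange symmetry, so there are at least two. The inequality is strict. It therefore survives at finite $D$ and nonzero $J$, and under small symmetric changes that make $q<1$ and $\lambda_l<1$.

## VI. Algorithm for the optimal angles

The procedure uses the self-consistent update of Ref. [11], on its energy-minimizing branch and applied to all qubits at once. A single seed replaces the grid.

**Algorithm 1 (Single-seed iteration).**

*Input:* the parameters, the correlators $m_j$, the correlators $\Gamma_{jk}$ on the bonds, and the number of sweeps $t$.

1. In cases (a) and (b), set $\phi_j^0=\arctan[\lambda_j/(\mu_jm_j)]$. In case (c), set $\phi_j^0=\pi/4$.
2. For $n=1,\dots,t$, set $\phi^n=\Phi(\phi^{n-1})$.
3. Form the output $\bar\phi\in(0,\pi/2)^N$:
   - in case (a), $\bar\phi=(\phi^{t-1}+\phi^t)/2$;
   - in case (b), $\bar\phi=\phi^t$;
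   - in case (c), $\sin^2\bar\phi_j=(\sin^2\phi_j^{t-1}+\sin^2\phi_j^t)/2$.
4. Convert to physical angles with Eq. (2).

The cost of a sweep is linear in the number of qubits and bonds.

As in Ref. [11], the correlators are inputs. They can be estimated by $\sigma_z$ readout of the thermalized medium. The bounds of Theorem 1 assume exact values, but case (a) stays tractable with estimates. At fixed measurement strengths, errors of size $\varepsilon$ change each $\partial_jG$ by $O(\varepsilon h_j)$, and move the faces of the box of concavity (Appendix B) by $O(\varepsilon)$. Projected gradient ascent on the slightly shrunken box then loses only an additional $O(\varepsilon\sum_jh_j)$.

## VII. Conclusions

For unfrustrated couplings, optimal local feedback has a sharp computational threshold at $q=1$. Up to that value, the feedback energy has one local minimum, and a simple iteration converges to it. Under any larger bound, approximation to a fixed energy per qubit is NP-hard. The location of the threshold depends on neither the temperature nor the measurement strength $0<\lambda<1$.

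For frustrated couplings, uniqueness holds for $q<\sqrt3/2$ and fails for some $q<1$. We have not determined the exact boundary, or the complexity for $\sqrt3/2\le q\le1$.

## Appendix A: Identities for the iteration

Collect the $\mathbf x_j$ into $x\in\mathbb R^{2N}$. Then
$$
G=b\cdot x+\tfrac12x^{\mathsf T}Qx,\qquad F=b+Qx,
$$
where $\mathbf b_j=h_j\langle\mathbf n_j\rangle$ and the symmetric matrix $Q$ has blocks $J_{jk}\langle\mathbf n_j\mathbf n_k^{\mathsf T}\rangle$.

Introduce the symmetric function
$$
\widetilde G(\phi,\psi)=\tfrac12\big[b\cdot x(\phi)+b\cdot x(\psi)+x(\phi)^{\mathsf T}Qx(\psi)\big],
$$
which satisfies $\widetilde G(\phi,\phi)=G(\phi)$. Put $G_t=\widetilde G(\phi^{t-1},\phi^t)$, $\Lambda_j^t=|\mathbf F_j(\phi^t)|$ and $\delta_j^t=\phi_j^{t+1}-\phi_j^{t-1}$. Since $\mathbf F_j(\phi^t)=\Lambda_j^t\mathbf x_j^{t+1}$,
$$
2G_{t+1}=b\cdot x^t+\sum_j\Lambda_j^t,\qquad 2(G_{t+1}-G_t)=\sum_j\Lambda_j^t(1-\cos\delta_j^t)\ge0.\tag{A1}
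$$

## Appendix B: Proof of Theorem 1(a)

### 1. A box containing every local minimum

Because $q\le1$, we have $g_j\ge0$ on $[-1,1]^N$. The mean of $s_j$ given the other spins is
$$
\bar s_j=\tanh\beta g_j(s)\in[0,1).
$$
It is not identically zero, so $0<m_j<1$. Also $|f_k|\le R_k:=(\lambda_k^2+\mu_k^2m_k^2)^{1/2}<1$, so $\bar g_j>0$.

The Fortuin–Kasteleyn–Ginibre inequality [14] gives $\Gamma_{jk}\ge0$ for nonnegative couplings and arbitrary fields. The product $J_{jk}\Gamma_{jk}$ is invariant under site reversals. Hence $J_{jk}\Gamma_{jk}\ge0$ for unfrustrated couplings.

Set $\tau_j=(\lambda_j/\mu_j)\cot\phi_j$, and define
$$
\mathcal B=\{\phi\in(0,\pi/2)^N:\ m_j\le\tau_j\le1\text{ for all }j\}.
$$
By Eq. (3), the value of $\tau_j$ after applying $\Phi$ is
$$
\frac{\langle\bar s_j\,g_j(z)\rangle}{\langle g_j(z)\rangle}=m_j+\frac1{\bar g_j}\sum_kJ_{jk}\Gamma_{jk}v_k .
$$
The left side always lies in $[0,1]$, so one application of $\Phi$ makes all $v_j\ge0$. The right side is at least $m_j$ whenever all $v_k\ge0$. Therefore $\Phi(\mathcal B)\subset\mathcal B$, and every fixed point lies in $\mathcal B$.

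### 2. Concavity on the box

With $\nu=\operatorname{sgn}J_{jk}$, decompose
$$
G=\sum_j\Big(h_j-\sum_k|J_{jk}|\Big)f_j+\sum_{j<k}|J_{jk}|L_{jk},\qquad L_{jk}=\langle z_j+z_k+\nu z_jz_k\rangle.\tag{B1}
$$
The weights are nonnegative, and $f_j''=-f_j<0$ on $\mathcal B$. Primes denote derivatives with respect to the angle.

**Lemma.** *For every bond, the Hessian of $L_{jk}$ in $(\phi_j,\phi_k)$ is negative definite on $\mathcal B$.*

*Proof.* Put $\gamma=\nu\Gamma_{jk}\ge0$ and $w_j=\mu_j\sin\phi_j$. Then $f_j'=w_j(\tau_j-m_j)\ge0$. From $\langle z_jz_k\rangle=f_jf_k+\Gamma_{jk}v_jv_k$,
$$
P_j:=-\partial_j^2L_{jk}=f_j(1+\nu f_k)+\gamma v_jv_k>0,\qquad X:=\partial_j\partial_kL_{jk}=\nu f_j'f_k'+\gamma w_jw_k .
$$
We must show that $X^2<P_jP_k$.

The pair distribution is
$$
p(s_j,s_k)=\tfrac14\big[(1+m_js_j)(1+m_ks_k)+\Gamma_{jk}s_js_k\big].
$$
Since $\bar s_k\ge0$, we have $p(s_j,+)\ge p(s_j,-)$. Taking $s_j=-\nu$, and then exchanging the sites, gives
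$$
\gamma\le m_k(1-\nu m_j),\qquad\gamma\le m_j(1-\nu m_k).\tag{B2}
$$

*Bonds with $\nu=+1$.* Here $X=w_jw_k[(\tau_j-m_j)(\tau_k-m_k)+\gamma]$. By (B2) and $\tau_j\le1$, the bracket is at most $(1-m_j)\tau_k\le\tau_k$. Likewise it is at most $\tau_j$. Since $w^2\tau=\lambda\mu\sin\phi\cos\phi\le f$ at each site,
$$
X^2\le w_j^2\tau_j\,w_k^2\tau_k\le f_jf_k<P_jP_k .
$$

*Bonds with $\nu=-1$.* Now $X$ is a difference of two nonnegative terms. It suffices to show that the square of each is less than $P_jP_k$.

At each site, $f$ is smallest at $\tau=1$, so $f\ge\lambda^2+\mu^2m>R^2$. Thus $f'^2=R^2-f^2<f(1-f)$, and
$$
(f_j'f_k')^2<f_j(1-f_k)\,f_k(1-f_j)\le P_jP_k .
$$

It remains to prove $P_jP_k>\gamma^2w_j^2w_k^2$, and we may assume $\gamma>0$. On the box, each of $f/w=\lambda/\mu+m\cot\phi$, $(1-f)/w$ and $v/w$ is positive and decreasing in $\phi$. Hence $P_j/(w_jw_k)$ and $P_k/(w_jw_k)$ are smallest at the corner $\tau_j=m_j$, $\tau_k=m_k$, and we need only check that point.

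At this corner, each site has $f=R$, $v=\mu^2m/R$ and $1-R^2=\mu^2(1-m^2)$. Define
$$
\xi=\frac{1-R}{R},\qquad c=\cos^2\phi=\frac{m^2\xi(2+\xi)}{1-m^2},\qquad Y=\frac{1-m^2}{\gamma(2+\xi)} .
$$
Then $R(1-R)=\gamma\mu^2Y$, and expanding $P_jP_k$ gives
$$
\frac{P_jP_k-\gamma^2w_j^2w_k^2}{\gamma^2\mu_j^2\mu_k^2}=Y_jY_k+\frac{m_jm_k}{\gamma}(\xi_j+\xi_k)+c_j+c_k-1 .
$$

Let $a=m/(1+m)$ and $Z=a\xi+c$. By (B2), the right side is at least $Y_jY_k+Z_j+Z_k-1$. This is positive provided
$$
Y+Z>1\quad\text{at both sites}.\tag{B3}
$$
Indeed, positivity is immediate if some $Z\ge1$. Otherwise $Y_jY_k>(1-Z_j)(1-Z_k)\ge1-Z_j-Z_k$.

To prove (B3), note that $p(-,-)>0$ gives $\gamma/(1-m_j)<1-m_k$. From (B2), add either $\gamma/(1+m_j)\le m_k$ or $\gamma/m_j\le1+m_k$. At either site this yields
$$
\gamma<\tfrac12(1-m^2),\qquad\gamma<2m(1-m).
$$

If $m\ge1/3$, the first bound gives $Y>2/(2+\xi)\ge1-\xi/2$. Also $a\ge1/4$ and $c\ge\xi/4$, so $Z\ge\xi/2$.

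If $m<1/3$, put $y=a(2+\xi)$. Then $a<1/4$, and $y\le1$ because $R\ge m$. The second bound gives $Y>1/(2y)$, which settles $y\le1/2$. For $y>1/2$,
$$
Z=(y-2a)+y\,\frac{y-2a}{1-2a}\ge\big(y-\tfrac12\big)+y(2y-1)\ge2y-1\ge1-\frac1{2y}.
$$
This proves (B3) and the lemma. $\square$

By (B1), the Hessian of $G$ is negative definite on the convex set $\mathcal B$. So $\mathcal B$ contains at most one stationary point.

Every local maximum of $G$, including the global one, is a fixed point of $\Phi$. So is every solution of the tangent equations in $(0,\pi/2)^N$, because each $\mathbf F_j$ is nonzero with nonnegative components. All fixed points lie in $\mathcal B$, so they coincide.

### 3. Convergence rate

The function $2\widetilde G(\phi,\psi)$ has the decomposition (B1), with $f_j$ replaced by $f_j(\phi_j)+f_j(\psi_j)$ and $L_{jk}$ replaced by $L_{jk}(\phi_j,\psi_k)+L_{jk}(\psi_j,\phi_k)$. It is therefore concave on $\mathcal B\times\mathcal B$. The iterates stay in $\mathcal B$, so concavity and symmetry give
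$$
G_t\le G(\bar\phi)\le G^*.
$$

At $(\phi^{t-1},\phi^t)$, the gradient of $\widetilde G$ in its second argument vanishes. The gradient in its first argument has components $\frac12\Lambda_j^t\sin\delta_j^t$. The sides of $\mathcal B$ are shorter than $\pi/2$, so
$$
G^*-G_t\le\frac\pi4\sum_j\Lambda_j^t|\sin\delta_j^t|.
$$

Since $b\cdot x^t\ge0$, Eq. (A1) gives $\sum_j\Lambda_j^t\le2G^*$. The Cauchy–Schwarz inequality, $\sin^2\delta\le2(1-\cos\delta)$ and (A1) now yield
$$
(G^*-G_t)^2\le\frac{\pi^2}{2}G^*(G_{t+1}-G_t).
$$
Thus $e_t=2(G^*-G_t)/(\pi^2G^*)$ obeys $0\le e_{t+1}\le e_t-e_t^2$. It follows that $e_1\le1$, and that $1/e_{t+1}\ge1/e_t+1$ while the terms are nonzero. Hence $e_t\le1/t$. $\square$

## Appendix C: Proof of Theorem 1(b)

The case $q=0$ is immediate, so let $\omega=\arcsin q>0$. Averaging over $s_j$ first gives
$$
\mathbf F_j=\langle g_j(z)\,\bar{\mathbf n}_j\rangle,\qquad\bar{\mathbf n}_j=\big(\lambda_j,\ \mu_j\tanh\beta g_j(s)\big).
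$$
Both $g_j(s)$ and $g_j(z)$ lie in $[(1-q)h_j,(1+q)h_j]$. Hence $\Phi$ is a smooth map from $\mathbb R^N$ into $(0,\pi/2)^N$.

By concavity of $\tanh$, the second component of $\bar{\mathbf n}_j$ varies by a factor of at most $\varrho=(1+q)/(1-q)$. For $u>0$, the angle between $(1,u)$ and $(1,\varrho u)$ has tangent
$$
\frac{(\varrho-1)u}{1+\varrho u^2}\le\frac{\varrho-1}{2\sqrt\varrho}=\tan\omega .
$$
All the vectors $\bar{\mathbf n}_j$ therefore lie in a sector of opening $\omega$. So does $\mathbf F_j$.

Let $\zeta$ be the signed angle from $\mathbf F_j$ to $\bar{\mathbf n}_j$. It lies in an interval $[-\omega_1,\omega_2]$ with $\omega_1,\omega_2\ge0$ and $\omega_1+\omega_2=\omega$.

Let $\mathbb E$ be the thermal average reweighted by $g_j(z)|\bar{\mathbf n}_j|\cos\zeta/|\mathbf F_j|$. Projecting $\mathbf F_j$ along and across its own direction shows that $\mathbb E1=1$ and $\mathbb E\tan\zeta=0$. Differentiating its direction gives
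$$
\frac{\partial\Phi_j}{\partial\phi_k}=\mathbb E\Big[\tan\zeta\ \frac{J_{jk}z_k'}{g_j(z)}\Big].\tag{C1}
$$

We bound the two factors. Since $z_k^2+z_k'^2=1$, we have $|z_k'|\cos\omega+q|z_k|\le1$. Therefore
$$
\cos\omega\sum_k|J_{jk}z_k'|\le qh_j-q\sum_k|J_{jk}z_k|\le q\,g_j(z).\tag{C2}
$$
Next, a mean-zero variable in $[-A,B]$ has mean absolute value at most $2AB/(A+B)$, by convexity of $|\cdot|$. Hence
$$
\mathbb E|\tan\zeta|\le\frac{2\sin\omega_1\sin\omega_2}{\sin\omega}\le\frac{1-\cos\omega}{\sin\omega}.\tag{C3}
$$

Equations (C1)–(C3) give
$$
\sum_k\Big|\frac{\partial\Phi_j}{\partial\phi_k}\Big|\le\frac1{\sqrt{1-q^2}}-1 .
$$
For $q<\sqrt3/2$ this is less than $1$. So $\Phi$ is a contraction in the maximum norm and has exactly one fixed point. As in Appendix B, every local maximum of $G$ and every solution of the tangent equations in $(0,\pi/2)^N$ equals this point.

The seed $\phi_j^0$ is the direction of $\langle\bar{\mathbf n}_j\rangle$, which lies in the same sector. Thus $|\phi_j^0-\phi_j^*|\le\omega$, and the rate follows. $\square$

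## Appendix D: Proof of Theorem 1(c)

Here all $J_{jk}\ge0$. Expanding $e^{\beta K}$ in a power series gives Griffiths' inequalities $m_j>0$ and $\langle s_js_k\rangle\ge0$ [15]. Therefore $b>0$ and $Q\ge0$ entrywise. This reduces uniqueness to the nonnegative setting of Refs. [9,10]; we give the short argument with the linear term included. Indices $a,c$ run over the $2N$ components of $x$.

Replacing $x$ by its entrywise absolute value strictly increases $G$ if some entry is negative. A maximizer thus has $x\ge0$. Then $F>0$, and so $x>0$.

Conversely, let $x^*>0$ solve the tangent equations, so that $\mathbf F_j^*=\Lambda_j^*\mathbf x_j^*$ with $\Lambda_j^*>0$. For any other choice of angles, put $u=x-x^*$. Using $\mathbf x_j^*\cdot\mathbf u_j=-|\mathbf u_j|^2/2$,
$$
2[G(x^*)-G(x)]=\sum_a\frac{b_a}{x_a^*}u_a^2+\sum_{a<c}Q_{ac}x_a^*x_c^*\Big(\frac{u_a}{x_a^*}-\frac{u_c}{x_c^*}\Big)^2>0 .
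$$
This proves global optimality and uniqueness.

For the rate, we adapt Arimoto's relative-entropy argument [16]. Let $W_a=x_a^*F_a^*$, $\ell_a^t=\ln(x_a^t/x_a^*)$ and $S_t=\sum_aW_a\ell_a^t$. For a component $a$ of site $j$, concavity of the logarithm gives
$$
\ell_a^{t+1}=\ln\frac{F_a(\phi^t)}{F_a^*}+\ln\frac{\Lambda_j^*}{\Lambda_j^t}\ge\frac{\sum_cQ_{ac}x_c^*\ell_c^t}{F_a^*}+\ln\frac{\Lambda_j^*}{\Lambda_j^t}.
$$
Multiply by $W_a$ and sum. Using $-\ln y\ge1-y$ and (A1),
$$
\begin{aligned}
S_{t+1}-S_t&\ge-\sum_ab_ax_a^*\ell_a^t+\sum_j\Lambda_j^*\ln\frac{\Lambda_j^*}{\Lambda_j^t}\\
&\ge b\cdot(x^*-x^t)+\sum_j(\Lambda_j^*-\Lambda_j^t)=2(G^*-G_{t+1}).
\end{aligned}
$$

Moreover, $S_t\le\sum_j\Lambda_j^*(\mathbf x_j^*\cdot\mathbf x_j^t-1)\le0$. The seed gives $S_0\ge-\frac12\ln2\sum_j\Lambda_j^*\ge-G^*\ln2$. Summing over sweeps, and using that $G_t$ is nondecreasing, yields
$$
2t(G^*-G_t)\le G^*\ln2 .
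$$

Finally, each output component $\bar x_a$ is the root mean square of $x_a^{t-1}$ and $x_a^t$. Hence $2\bar x_a\ge x_a^{t-1}+x_a^t$ and $2\bar x_a\bar x_c\ge x_a^{t-1}x_c^t+x_a^tx_c^{t-1}$. Thus $G(\bar\phi)\ge G_t$. $\square$

## Appendix E: Proof of Theorem 2

We reduce from maximum cut on graphs of maximum degree three. For some fixed $\varepsilon_0>0$, it is NP-hard to find a cut of such a graph within a factor $1-\varepsilon_0$ of the largest [17]. We may assume that the graph has $n$ vertices, none of them isolated. Its largest cut then has at least $n/4$ edges.

The construction uses weakly attached mediators, a device familiar from Hamiltonian complexity [18]. Fields of either sign, or zero, are allowed until the last step. All $O(\cdot)$ constants depend only on $\beta$ and $\lambda$.

### 1. The mediator

Consider two spins with $K_+=2(s_a+s_b)-s_as_b$, and let $G_+$ be their function (1). This pair has $q=1/2$. By Appendix B, $G_+$ has a unique maximum, with equal angles and a negative definite Hessian.

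The pair is anticorrelated, so $\gamma=-\Gamma_{ab}\in(0,1)$. At the maximum, Eq. (4) gives
$$
0<\tau-m=\frac{\gamma v}{2-f}\le\gamma .
$$
Consequently $f'>0$ and $\partial_a\partial_bG_+=w^2[\gamma-(\tau-m)^2]>0$. The response matrix therefore has the form
$$
f'^2(-\nabla^2G_+)^{-1}=\begin{pmatrix}\chi_0&\chi_1\\\chi_1&\chi_0\end{pmatrix},\qquad\chi_1>0.\tag{E1}
$$
Thus the optimized response is ferromagnetic, although the bond is antiferromagnetic.

The mirror pair $K_-=-2(s_a+s_b)-s_as_b$ has the same response matrix and the opposite optimal value of $f$.

### 2. The core medium

Represent each vertex $i$ by two spins $i,i'$ with the term $J_0s_is_{i'}$. Choose $J_0>0$ so that $\mu^2\tanh\beta J_0\le\lambda^2/2$.

For each edge $\{i,k\}$ and each sign $\pm$, add a new pair $a,b$ with the terms
$$
K_\pm(s_a,s_b)+\eta(s_is_a-s_ks_b),
$$
where $\eta>0$ is a small constant. Reversing all $b$ spins makes every coupling positive, so the couplings are unfrustrated.

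Flipping all spins and exchanging the two mediators on each edge is a symmetry. Hence $m_i=m_{i'}=0$. Since $i'$ has no other neighbor, $\langle s_is_{i'}\rangle=\tanh\beta J_0$.

The contribution of a vertex to $G$ is therefore
$$
\begin{aligned}
&J_0\big[\lambda^2\sin\phi_i\sin\phi_{i'}+\mu^2\tanh(\beta J_0)\cos\phi_i\cos\phi_{i'}\big]\\
&\qquad\le J_0\lambda^2\sqrt{1-\tfrac34\cos^2\phi_i}\le J_0\lambda^2\big(1-\tfrac38\cos^2\phi_i\big).
\end{aligned}\tag{E2}
$$
Equality holds at $\phi_i=\phi_{i'}=\pm\pi/2$.

### 3. Eliminating the mediators

Given $s_i$ and $s_k$, the law of a mediator equals its isolated law, plus $\eta$ times a term linear in $(s_i,s_k)$, plus $O(\eta^2)$. Because $m_i=m_k=0$, its marginal law differs from the isolated one by $O(\eta^2)$. For the same reason, $\langle s_is_a\rangle$ and $\langle s_ks_b\rangle$ are $O(\eta)$.

Put $u_i=\lambda\sin\phi_i$. The terms of one mediator contribute
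$$
G_\pm(\phi_a,\phi_b)+\eta\big[u_if_\pm(\phi_a)-u_kf_\pm(\phi_b)\big]+\eta^2V(\phi_a,\phi_b)+\mathcal R_{ik},
$$
where
$$
\mathcal R_{ik}=O\big(\eta^2|\cos\phi_i|+\eta^2|\cos\phi_k|+\eta^3\big).
$$
Here $G_\pm$ and $f_\pm$ belong to the isolated pair. The function $V$ is a trigonometric polynomial of degree two with $O(1)$ coefficients, and it does not depend on the vertex angles.

The maximum of $G_\pm$ is unique and nondegenerate. Apart from the uniformly bounded remainder, the perturbation moves the maximizer by $O(\eta)$, so a second-order Taylor expansion applies. The first-order terms of the two mirror mediators cancel. By (E1), their optimized sum is
$$
C_{ik}+\eta^2\big[\chi_0(u_i^2+u_k^2)-2\chi_1u_iu_k\big]+\mathcal R_{ik},
$$
where $C_{ik}$ is independent of all angles and the remainder obeys the same bound.

Let $c_i=\pm1$ be the sign of $\sin\phi_i$, with ties broken arbitrarily. Since $|u_i-\lambda c_i|\le|\cos\phi_i|$, replacing $u_i$ by $\lambda c_i$ changes only the remainder. The remainder terms linear in $|\cos\phi_i|$ are absorbed by (E2), because
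$$
-\tfrac38J_0\lambda^2\cos^2\phi_i+O(\eta^2)|\cos\phi_i|\le O(\eta^4).
$$

Let $\operatorname{cut}(c)$ count the edges with $c_i\ne c_k$. For a constant $C$ independent of the angles, we obtain
$$
G(\phi)\le C+4\eta^2\lambda^2\chi_1\operatorname{cut}(c)+O(\eta^3n).\tag{E3}
$$
For every $c$, the choice $\phi_i=\phi_{i'}=c_i\pi/2$ with optimized mediators attains this bound up to $O(\eta^3n)$.

### 4. Lowering the coupling ratio

Attach a new spin $\hat\jmath$ to every core spin $j$, by adding to $K$ the terms
$$
-D(2-s_j)(1+s_{\hat\jmath})-d\,s_j,\qquad e^{2\beta d}=\frac{1+e^{-2\beta D}}{1+e^{-6\beta D}} .
$$
The additive constant in these terms plays no role. Summing their Boltzmann factor over $s_{\hat\jmath}$ gives a result independent of $s_j$. The thermal law of the core is therefore exactly unchanged.

The added terms contribute at most $d$ to $G$. The choice $\phi_{\hat\jmath}=-\arcsin\lambda$ gives $z_{\hat\jmath}=-1$ whenever $s_{\hat\jmath}=-1$. The event $s_{\hat\jmath}=+1$ has probability at most $e^{-2\beta D}$. With this choice, the contribution is at least $-d-6De^{-2\beta D}$.

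The new bonds create no cycles, so the couplings remain unfrustrated. Each new spin has coupling ratio $1/2$. Each core spin has ratio $(D+O(1))/(D+O(1))$, which is below $q_0$ for large $D$. The full medium has $N\le16n$ qubits and maximum degree at most eight.

Suppose we are given angles within $\delta N$ of the optimum. By (E3) and the preceding bounds, their signs $c$ satisfy
$$
\operatorname{cut}(c)\ge\max\operatorname{cut}-O\Big(\eta+\frac{\delta+d+De^{-2\beta D}}{\eta^2}\Big)n .
$$
Choose $\eta$ small, then $D$ large, then $\delta$ small, all independently of the graph. The loss is then below $\varepsilon_0n/4$. So $c$ solves the NP-hard approximation problem. $\square$

Finally, group each vertex pair or mediator with its attached spins into a block. Each block meets at most six bonds of strength $\eta$. For small $\eta$, the total influence of the other blocks on any block is below $1/2$. Block heat-bath dynamics then mixes in $O(N\log N)$ steps by path coupling [19]. The correlators of these instances can thus be estimated to inverse-polynomial accuracy in randomized polynomial time.

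## References

[1] C. Elouard, D. Herrera-Martí, B. Huard, and A. Auffèves, Phys. Rev. Lett. **118**, 260603 (2017).

[2] J. Yi, P. Talkner, and Y. W. Kim, Phys. Rev. E **96**, 022108 (2017).

[3] K. Yanik, B. Bhandari, S. K. Manikandan, and A. N. Jordan, arXiv:2205.08031.

[4] B. Bhandari, R. Czupryniak, P. A. Erdman, and A. N. Jordan, arXiv:2212.01502.

[5] É. Jussiau, L. Bresque, A. Auffèves, K. W. Murch, and A. N. Jordan, arXiv:2208.07225.

[6] Y. O. Nakai, S. Sugimoto, and R. Hamazaki, arXiv:2611.16329.

[7] R. Salvia, G. De Palma, and V. Giovannetti, arXiv:2206.14842.

[8] R. Castellano, R. Nery, K. Simonov, and D. Farina, arXiv:2407.20916.

[9] M. Hanafi and J. M. F. ten Berge, Psychometrika **68**, 97 (2003).

[10] L.-H. Zhang, L.-Z. Liao, and L.-M. Sun, J. Global Optim. **49**, 91 (2011).

[11] C. Onah, O. Uzoh, and O. Abah, *Optimal measurement-based quantum thermal machines in a finite-size system*, arXiv:2603.25128.

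[12] F. Barahona, J. Phys. A **15**, 3241 (1982).

[13] J.-C. Picard and H. D. Ratliff, Networks **5**, 357 (1975).

[14] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[15] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); **8**, 484 (1967).

[16] S. Arimoto, IEEE Trans. Inf. Theory **18**, 14 (1972).

[17] P. Alimonti and V. Kann, Theor. Comput. Sci. **237**, 123 (2000).

[18] R. Oliveira and B. M. Terhal, Quantum Inf. Comput. **8**, 900 (2008).

[19] R. Bubley and M. Dyer, in *Proc. 38th IEEE Symposium on Foundations of Computer Science* (1997), p. 223.
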